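\documentclass[aps,pra,twocolumn,floatfix]{revtex4-2}

\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newcommand{\proofend}{\hfill$\square$\medskip}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{The Schmidt measure of graph states beyond Pauli persistency and cut rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Schmidt measure of a pure state is the logarithm of the least number
of product vectors of which it is a superposition. For graph states,
Hein, Eisert, and Briegel bounded it from below by the maximal cut rank
and from above by the Pauli persistency, which is $N-o(N)$ for almost all
graphs on $N$ vertices. We show that every graph state, and hence every
stabilizer state, on $N$ qubits has Schmidt measure at most $0.8113\,N+2$.
For almost all graphs, this requires exponentially fewer terms than any
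decomposition obtained from local measurements. More generally, the Pauli
persistency is never attained when it exceeds $N/2$, and it is too large
by an amount linear in $N$ when it exceeds $(1/2+\epsilon)N$. We also give
a lower bound in graph theoretical terms that can surpass the maximal cut
rank by a linear amount. As examples, we raise the lower bound for odd
rings and prove that the five-qubit ring has Schmidt measure $\log_2 6$.
\end{abstract}

\maketitle

\section{Introduction}

A pure state of many qubits can be written as a superposition of product
vectors in many ways. The length of the shortest such expansion is the
tensor rank of the state. Its logarithm $E_S$ is an entanglement monotone
known as the Schmidt measure \cite{Schmidt}. It is hard to evaluate in
general, so it is natural to study it on states with a combinatorial
description. Graph states form such a family, and they are of interest in
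their own right for quantum error correction \cite{Codes} and
measurement-based computation \cite{OneWay}.

Hein, Eisert, and Briegel \cite{HEB} proved that the Schmidt measure of a
graph state lies between two quantities that can be read off the graph.
The lower bound is the maximal cut rank, which describes bipartite
entanglement. The upper bound is the Pauli persistency $P$, the number of
single-qubit Pauli measurements needed to remove all entanglement. The
two agree for trees, cluster states, and even rings. For most graphs on
$N$ vertices they are far apart: a cut rank never exceeds $N/2$, whereas
$P=N-O(\sqrt N)$ for almost all graphs \cite{Ascoli}. This leaves open
whether graph states can have a Schmidt measure close to $N$, as generic
states do.

In this paper we show that they cannot. Our main result is that
\begin{equation}\label{main}
E_S(\ket G)\le \Bigl(2-\tfrac34\log_2 3\Bigr)N+2<0.8113\,N+2
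\end{equation}
for every graph $G$. The saving comes from expanding the state in two
product bases at once, so that the terms are not mutually orthogonal. The
same idea improves on the persistency bound for every graph with $P>N/2$.
We complement this with a lower bound that contains the cut rank bound as
a special case and can exceed it by an amount proportional to $N$.

Section~\ref{Setting} fixes the notation and recalls the known bounds.
The new bounds are stated in Sec.~\ref{Rules} and proved in
Sec.~\ref{Proofs}. In Sec.~\ref{Examples} we apply them to rings and to
the small graphs left undecided in Ref.~\cite{HEB}, and
Sec.~\ref{Summary} collects what remains open.

The closest earlier work is that of Schatzki, Ma, Solomonik, and Chitambar
\cite{Schatzki}. They showed that the ring on $2k+1\ge5$ vertices has
tensor rank between $2^k+1$ and $3\cdot2^{k-1}$, so that neither bound of
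Ref.~\cite{HEB} is tight for this family. Disjoint unions of such rings
already give special graphs for which $P-E_S$ is linear in $N$. The upper
bounds we know of that hold for all graphs on $N$ vertices, however, are
of the form $N-o(N)$. This is so for the bound $2\lceil 2^N/(N+1)\rceil$
on the rank of an arbitrary $N$-qubit state \cite{CGG,BT}. It is
necessarily so for any bound derived from local measurements or from the
nearest stabilizer product state \cite{HEB,Grier}, since almost all graph
states have geometric measure of entanglement $N-o(N)$ \cite{GHH}.

Our methods draw on several sources. The upper bound starts from a
factorization of binary symmetric matrices used by Aaronson and Gottesman
\cite{AG}. The idea of splitting a function into a sparse part and a part
with sparse Fourier transform comes from work on matrix non-rigidity by
Alman and Williams \cite{AW} and by Dvir and Liu \cite{DL}; the latter
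also exploit permutation symmetry. The lower bound is a generalized
flattening in the tradition of Strassen \cite{Strassen} and of Landsberg
and Ottaviani \cite{LO}. That such bounds multiply under tensor products
was observed in Ref.~\cite{CJZ}.

\section{Graph states and their Schmidt measure}\label{Setting}

\subsection{Graphs and graph states}

Let $G=(V,E)$ be a simple graph with $N=|V|$ vertices and adjacency matrix
$\Gamma$. We write $\Gamma_{AB}$ for the submatrix with rows in $A$ and
columns in $B$. Ranks and inverses of these matrices are taken over $\F$.
For $C\subseteq V$, the graph $G-C$ arises by removing the vertices of
$C$. The graph $G-E(C,C)$ keeps all vertices but lacks the edges with both
ends in $C$. The set $C$ is a \emph{vertex cover} if $G-C$ has no edges.

The graph state of $G$ is
\begin{equation}
\ket G=2^{-N/2}\sum_{x\in\F^V}(-1)^{q_G(x)}\ket x ,
\end{equation}
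where $q_G(x)=\sum_{\{u,v\}\in E}x_ux_v$. A \emph{local complementation}
exchanges edges and non-edges within the neighborhood of one vertex. It
changes $\ket G$ by a local Clifford unitary, and every stabilizer state
is a graph state up to such a unitary \cite{HEB,VdN}.

We denote the Hamming weight of a binary string $y$ by $|y|$ and the
binary entropy by $h$. We will use the standard estimate \cite{MS}
\begin{equation}\label{entropy}
\sum_{j\le\delta r}\binom rj\le 2^{rh(\delta)},
\qquad 0\le\delta\le\tfrac12 .
\end{equation}

\subsection{Schmidt measure and known bounds}

Let $R(G)$ be the least number of product vectors, with one tensor factor
per vertex, whose sum is $\ket G$. The Schmidt measure is
$E_S(\ket G)=\log_2R(G)$. For the graph without vertices we set $R=1$. The
following facts are from Ref.~\cite{HEB}.
\begin{itemize}
\item[(i)] $R$ is invariant under local unitaries, and $R(G-C)\le R(G)$
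for all $C\subseteq V$.
\item[(ii)] If $G$ has a vertex cover of size $r$, then $R(G)\le2^r$.
\item[(iii)] Let $P$ be the \emph{Pauli persistency}, the least number of
single-qubit Pauli measurements that leave $\ket G$ in a product state.
Then
\begin{equation}\label{old}
\max_{A\subseteq V}\operatorname{rank}\Gamma_{A,V\setminus A}
\;\le\; E_S(\ket G)\;\le\; P .
\end{equation}
\end{itemize}
The left-hand side of Eq.~(\ref{old}) is the \emph{maximal cut rank}.

Up to local Clifford unitaries, a Pauli measurement acts on the graph as a
sequence of local complementations and the deletion of the measured vertex
\cite{HEB}. The deletions can be postponed to the end. This gives a
further known fact (see also Ref.~\cite{Bourneuf}):
\begin{itemize}
\item[(iv)] Some graph obtained from $G$ by local complementations has a
vertex cover of size $P$.
\end{itemize}

\section{General bounds on the Schmidt measure of graph states}\label{Rules}

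This section contains the statements of our results. Their proofs are
deferred to Sec.~\ref{Proofs}.

\subsection{Removing the edges of an induced subgraph}

Measuring $\sigma_z$ on a set $C$ of $r$ vertices shows that
$R(G)\le2^rR(G-C)$. Expanding the interactions inside $C$ in products of
$\sigma_z$ operators shows that $R(G)\le2^rR(G-E(C,C))$. Our first rule
says that a small part of each expansion suffices if the two are used
together. For integers $a\ge0$ let
\begin{equation}
\omega(r,a)=2\sum_{j=0}^{a-1}\binom rj .
\end{equation}

\begin{proposition}[Subgraph rule]\label{subgraph}
Let $C\subseteq V$ have $r$ elements, and let $a,b\ge0$ be integers with
$2(a+b)>r$. Then
\begin{align}
R(G)\le{}&\omega(r,a)\,R(G-C)\nonumber\\
&+\omega(r,b)\,R\bigl(G-E(C,C)\bigr).
\end{align}
\end{proposition}

The prefactors do not depend on the edges inside $C$. Taking $C=V$ yields
Eq.~(\ref{main}), because $h(1/4)=2-\frac34\log_23$.

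\begin{proposition}[Universal upper bound]\label{universal}
Every graph state, and every stabilizer state, on $N$ qubits satisfies
\begin{equation}
E_S\le h(1/4)\,N+2 .
\end{equation}
There is a decomposition within this bound whose terms all belong to two
product bases of Pauli eigenvectors.
\end{proposition}

In particular, the bound also holds for the variant of the Schmidt measure
in Ref.~\cite{Grier}, where only stabilizer product states are admitted.

\subsection{Graphs of large Pauli persistency}

For $1/2<p\le1$, let $\delta\in[1/4,1/2)$ be the solution of
\begin{equation}\label{delta}
p\,h(\delta)=1-p+p\,h(\tfrac12-\delta).
\end{equation}
It exists and is unique, since $h(\delta)-h(\frac12-\delta)$ increases
strictly from $0$ to $1$ on $[1/4,1/2]$. We define
\begin{equation}
f(p)=p\,h(\delta).
\end{equation}
This function is continuous, with $f(p)<p$ and $f(1)=h(1/4)$.

\begin{proposition}[Beyond Pauli persistency]\label{beyond}
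If the Pauli persistency of $\ket G$ satisfies $P>N/2$, then
\begin{equation}\label{fbound}
E_S(\ket G)\le N f(P/N)+2
\end{equation}
and
\begin{equation}\label{small}
R(G)\le 2^{N-P}+2^{P-1}-2^{P/2-1}<2^P .
\end{equation}
Both statements remain true if $P$ is replaced by the size $r>N/2$ of any
vertex cover of $G$.
\end{proposition}

By Eq.~(\ref{small}), the equality $E_S=P$ is possible only if $P\le N/2$.
This estimate extends the argument given for rings in
Ref.~\cite{Schatzki}, and it is the useful one for small graphs.
Equation~(\ref{fbound}) takes over for large graphs. For each $\epsilon>0$
it provides a constant $c_\epsilon>0$ such that $P\ge(1/2+\epsilon)N$
implies $E_S\le P-c_\epsilon N+2$.

\subsection{Typical graphs}

The persistency bound is a special case of a more general one \cite{HEB}.
If a sequence of local projective measurements always ends in a product
state and has $m$ outcomes of nonzero probability, then $E_S\le\log_2m$.
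Let $m(G)$ be the least such $m$, with arbitrary and adaptively chosen
bases allowed. We compare it with the geometric measure \cite{Wei},
\begin{equation}
E_g(\ket G)=-\log_2\max_\phi|\langle\phi|G\rangle|^2 ,
\end{equation}
where $\ket\phi$ ranges over product vectors of unit norm.

\begin{proposition}[Typical graphs]\label{typical}
For a uniformly random graph on $N$ vertices, with probability tending to
one as $N\to\infty$,
\begin{equation}
P\ge\log_2m(G)\ge E_g(\ket G)\ge E_S(\ket G)+0.188\,N .
\end{equation}
\end{proposition}

Thus no choice of local measurements comes close to the Schmidt measure of
a typical graph state.

\subsection{A lower bound from oriented triangles}

Let $A,B\subseteq V$ be disjoint sets of $d$ vertices each, such that
$\Gamma_{AB}$ is invertible. For distinct vertices $u,v$ outside $A\cup B$
we draw an arrow
\begin{equation}
u\to v\quad\text{if}\quad
\Gamma_{A\cup\{u\},\,B\cup\{v\}}\ \text{is invertible.}
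\end{equation}
This relation need not be symmetric. We call $\{u,v,w\}$ an \emph{oriented
triangle} if exactly one of the two cycles $u\to v\to w\to u$ and
$u\to w\to v\to u$ has all three of its arrows present.

\begin{proposition}[Triangle rule]\label{triangle}
Suppose that there are $t$ disjoint oriented triangles, with no arrow
between vertices of different triangles. Then
\begin{equation}
E_S(\ket G)\ge d+t\log_2\tfrac52 .
\end{equation}
\end{proposition}

For $t=0$ and the largest possible $d$, this is the lower bound in
Eq.~(\ref{old}).

\section{Proofs}\label{Proofs}

{\it Proof of Proposition \ref{subgraph}:}
Number the vertices of $C$ as $1,\dots,r$, let $q$ be the quadratic form
of the subgraph induced on $C$, and put $G'=G-E(C,C)$. Then
$\ket G=\Lambda\ket{G'}$, where
\begin{equation}\label{Lambda}
\Lambda=\sum_{x\in\F^r}(-1)^{q(x)}\ket x\bra x
\end{equation}
acts on the qubits in $C$. We decompose $\Lambda$ in three steps.

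First, we turn $(-1)^{q}$ into a symmetric function by a linear change of
variables. As in Ref.~\cite{AG}, define a lower triangular matrix $L$ with
entries in $\{0,1\}$ by $L_{uu}=1$ and
\begin{equation}
L_{uv}=\Gamma_{uv}+\sum_{l<v}L_{ul}L_{vl}\pmod 2,\qquad v<u,
\end{equation}
proceeding row by row and from left to right. Then $L$ is invertible over
$\F$, and $\sum_lL_{ul}L_{vl}\equiv\Gamma_{uv}\pmod2$ for all $u\ne v$.

Let $y=L^Tx$ over $\F$. The square of an integer is congruent modulo $4$
to its parity. With $c_u=\sum_lL_{ul}$ we therefore have, modulo $4$,
\begin{equation}
|y|\equiv\sum_l\Bigl(\sum_uL_{ul}x_u\Bigr)^2
\equiv\sum_uc_ux_u+2q(x).
\end{equation}
It follows that
\begin{equation}\label{chirp}
(-1)^{q(x)}=i^{|y|}\prod_{u\in C}(-i)^{c_ux_u}.
\end{equation}

Second, we split the function $i^{|y|}$. Let
\begin{equation}
\Omega_a=\{y\in\F^r:\ |y|<a\ \text{ or }\ |y|>r-a\},
\end{equation}
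so that $|\Omega_a|\le\omega(r,a)$. We claim that there are complex
functions $\alpha$ and $\beta$, with $\alpha$ vanishing outside
$\Omega_a$, such that
\begin{equation}\label{split}
i^{|y|}=\alpha(y)+\sum_{s\in\Omega_b}\beta(s)(-1)^{s\cdot y}
\quad\text{for all }y\in\F^r .
\end{equation}

To prove this, let $\mathcal S$ be the space of complex functions on
$\F^r$ that depend only on $|y|$. Let $\mathcal T\subseteq\mathcal S$ be
spanned by the indicator functions of the sets $\{y:|y|=w\}$ with $w<a$ or
$w>r-a$, together with the functions
$y\mapsto\sum_{|s|=w}(-1)^{s\cdot y}$ with $w<b$ or $w>r-b$. It suffices
to show that $\mathcal T=\mathcal S$. The bilinear pairing
$\sum_yg(y)g'(y)$ is nondegenerate on $\mathcal S$. So we have to show
that any $g\in\mathcal S$ that pairs to zero with all of $\mathcal T$
vanishes.

Consider the homogeneous polynomial
\begin{equation}
W(X,Y)=\sum_yg(y)\,X^{r-|y|}\,Y^{|y|}
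\end{equation}
of degree $r$. Pairing $g$ with the first set of generators shows that the
coefficient of $X^{r-w}Y^w$ is zero for $w<a$ and for $w>r-a$. Hence
$X^aY^a$ divides $W$. Next we use the MacWilliams identity \cite{MS},
\begin{equation}
W(X+Y,X-Y)=\sum_{s,y}g(y)(-1)^{s\cdot y}X^{r-|s|}Y^{|s|},
\end{equation}
which follows by summing over each bit of $s$ separately. Pairing $g$ with
the second set of generators shows that $X^bY^b$ divides the right-hand
side. Hence $(X+Y)^b(X-Y)^b$ divides $W$. The four linear forms involved
are pairwise coprime, so $W$ is divisible by
\begin{equation}
X^a\,Y^a\,(X+Y)^b\,(X-Y)^b .
\end{equation}
This product has degree $2(a+b)>r$, which forces $W=0$. Since $g$ depends
only on $|y|$, we get $g=0$, and Eq.~(\ref{split}) is proved.

Third, we return to the original variables. Let $D$ be the local unitary
$\bigotimes_{u\in C}\operatorname{diag}(1,(-i)^{c_u})$, and write
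$Z(z)=\prod_{u\in C}(\sigma_z^{(u)})^{z_u}$ for $z\in\F^r$. Because
$s\cdot y=(Ls)\cdot x$, Eqs.~(\ref{chirp}) and (\ref{split}) give
\begin{align}\label{expansion}
\ket G={}&\sum_{x:\,L^Tx\in\Omega_a}\alpha(L^Tx)\,D\,
\bigl(\ket x\bra x\bigr)\ket{G'}\nonumber\\
&+\sum_{s\in\Omega_b}\beta(s)\,D\,Z(Ls)\ket{G'} .
\end{align}
The first sum has $|\Omega_a|$ terms, as $L$ is invertible. Each of them
equals $\ket x\otimes\ket{G-C}$ up to a scalar and $\sigma_z$ operators on
$V\setminus C$, and so is a sum of $R(G-C)$ product vectors. Each term of
the second sum equals $\ket{G'}$ up to a scalar and a local unitary, and
so is a sum of $R(G')$ product vectors.
\proofend

{\it Proof of Proposition \ref{universal}:}
By local equivalence it suffices to treat graph states. Apply
Proposition~\ref{subgraph} with $C=V$ and $a=b=\lfloor N/4\rfloor+1$. Both
graphs on the right-hand side have $R=1$, so Eq.~(\ref{entropy}) gives
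\begin{equation}
R(G)\le4\sum_{j\le N/4}\binom Nj\le4\cdot2^{h(1/4)N}.
\end{equation}
The terms in the first sum of Eq.~(\ref{expansion}) are multiples of
computational basis vectors. Those in the second sum are multiples of
$DZ(Ls)\ket+^{\otimes N}$. Their factor at vertex $u$ is an eigenvector of
$\sigma_x$ if $c_u$ is even and of $\sigma_y$ if $c_u$ is odd.
\proofend

{\it Proof of Proposition \ref{beyond}:}
By facts (i) and (iv), it suffices to treat a graph with a vertex cover
$C$ of size $r>N/2$. Then $R(G-C)=1$. The set $V\setminus C$ is a vertex
cover of $G'=G-E(C,C)$, so $R(G')\le2^{N-r}$ by fact (ii).

Let $\delta$ solve Eq.~(\ref{delta}) for $p=r/N$, and choose
\begin{equation}
a=\lfloor\delta r\rfloor+1,\qquad
b=\lfloor(\tfrac12-\delta)r\rfloor+1 .
\end{equation}
Then $2(a+b)>r$. Proposition~\ref{subgraph} and Eq.~(\ref{entropy}) give
\begin{equation}
R(G)\le2\cdot2^{rh(\delta)}+2\cdot2^{N-r+rh(1/2-\delta)}
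=4\cdot2^{Nf(p)},
\end{equation}
which is Eq.~(\ref{fbound}).

For Eq.~(\ref{small}) we expand the operator $\Lambda$ of
Eq.~(\ref{Lambda}) differently. By Parseval's identity, the squares of the
$2^r$ numbers $\sum_x(-1)^{q(x)+z\cdot x}$ add up to $4^r$. Hence there
are a string $z$ and a sign $\eta$ with
\begin{equation}
\eta\sum_x(-1)^{q(x)+z\cdot x}\ge2^{r/2}.
\end{equation}
The functions $(-1)^{q(x)}$ and $\eta(-1)^{z\cdot x}$ thus differ at no
more than $2^{r-1}-2^{r/2-1}$ points. So $\Lambda-\eta Z(z)$ is a linear
combination of at most that many projectors $\ket x\bra x$, each of which
maps $\ket{G'}$ to a product vector. The term $\eta Z(z)\ket{G'}$
contributes at most $2^{N-r}$ further product vectors. The strict
inequality follows from $N-r\le r-1$.
\proofend

{\it Proof of Proposition \ref{typical}:}
A sequence of $P$ Pauli measurements has at most $2^P$ outcomes, which
gives the first inequality.

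In a disentangling sequence with $m$ outcomes, some outcome has
probability $\pi\ge1/m$. It is described by a tensor product $K$ of
single-qubit operators of norm at most one, and $K\ket G=\sqrt\pi\ket\phi$
for a product vector $\ket\phi$ of unit norm. Then $K^\dagger\ket\phi$ is
a product vector of norm at most one whose overlap with $\ket G$ is
$\sqrt\pi$. Hence $E_g\le\log_2m$.

Ghosh, Hangleiter, and Helsen \cite{GHH} proved that there is a constant
$c$ such that a uniformly random graph satisfies
$E_g(\ket G)>N-c\sqrt N\log N$ with probability $1-O(2^{-\sqrt N})$. The
last inequality now follows from Proposition~\ref{universal}, because
$1-h(1/4)>0.1887$.
\proofend

{\it Proof of Proposition \ref{triangle}:}
We construct a linear map $\Phi$ from vectors to matrices that has rank at
most $2^t$ on every product vector and rank $2^d5^t$ on $\ket G$. Since
matrix rank is subadditive, this implies $R(G)\ge2^d(5/2)^t$.

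Let $T$ be the union of the triangles $T_1,\dots,T_t$. By fact (i) we may
assume $V=A\cup B\cup T$. Label the vertices of each triangle by $1,2,3$.
For $\mu\in\{1,\dots,5\}^t$, let $s_\mu\in\F^T$ be the indicator vector of
the set that contains vertex $\mu_j$ of $T_j$ if $\mu_j\le3$, and no
vertex of $T_j$ otherwise. Let $F_0$ be the $5\times5$ matrix with entries
$(F_0)_{kl}=l-k$, which has rank two, and put $F=F_0^{\otimes t}$. If
$F_{\mu\nu}\ne0$, then $\mu_j\neq\nu_j$ for all $j$, so $s_\mu$ and
$s_\nu$ have disjoint supports.

Write the amplitudes of a vector as $\psi(x,y,s)$, with $x\in\F^A$,
$y\in\F^B$, and $s\in\F^T$. We define
\begin{equation}
\Phi(\psi)_{(\mu,x),(\nu,y)}=F_{\mu\nu}\,\psi(x,y,s_\mu+s_\nu).
\end{equation}
If $\psi$ is a product vector with $\psi(0,0,0)\neq0$, then
\begin{equation}
\psi(x,y,s+s')=\frac{\psi(x,0,s)\,\psi(0,y,s')}{\psi(0,0,0)}
\end{equation}
whenever $s$ and $s'$ have disjoint supports. In this case $\Phi(\psi)$
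arises from $F$ by repeating and rescaling rows and columns, so its rank
is at most $2^t$. Every product vector is a limit of such vectors, and the
rank bound passes to the limit.

Now let $\psi=(-1)^{q_G}$. For $s$ and $s'$ with disjoint supports we have,
modulo $2$,
\begin{align}
&q_G(x,y,s+s')+q_G(x,0,s)+q_G(0,y,s')\nonumber\\
&\quad=x^T\Gamma_{AB}y+x^T\Gamma_{AT}s'+s^T\Gamma_{TB}y
+s^T\Gamma_{TT}s'\nonumber\\
&\quad=\tilde x^T\Gamma_{AB}\,\tilde y+s^T\Sigma s' ,
\end{align}
where
\begin{align}
\tilde x^T&=x^T+s^T\Gamma_{TB}\Gamma_{AB}^{-1},\qquad
\tilde y=y+\Gamma_{AB}^{-1}\Gamma_{AT}s',\nonumber\\
\Sigma&=\Gamma_{TT}+\Gamma_{TB}\Gamma_{AB}^{-1}\Gamma_{AT}.
\end{align}
For fixed $\mu$ the map $x\mapsto\tilde x$ is a bijection, and so is
$y\mapsto\tilde y$ for fixed $\nu$. Up to signs and permutations of rows
and columns, $\Phi(\psi)$ therefore equals $F'\otimes H$, with
\begin{equation}
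F'_{\mu\nu}=F_{\mu\nu}(-1)^{s_\mu^T\Sigma s_\nu},\qquad
H_{xy}=(-1)^{x^T\Gamma_{AB}y}.
\end{equation}
As $\Gamma_{AB}$ is invertible, $H$ is a Hadamard matrix of rank $2^d$. It
remains to show that $F'$ is invertible.

By the Schur complement formula, $\Sigma_{uv}$ is the determinant of
$\Gamma_{A\cup\{u\},B\cup\{v\}}$ over $\F$. Hence, for $u\ne v$, we have
$\Sigma_{uv}=1$ exactly if $u\to v$. There are no arrows between different
triangles, so $F'=F'_1\otimes\dots\otimes F'_t$. Reading the entries of
$\Sigma$ on $T_j$ as the integers $0$ and $1$, we have
\begin{equation}
F'_j=F_0-2\begin{pmatrix}\Delta&0\\0&0\end{pmatrix},\qquad
\Delta_{kl}=(l-k)\Sigma_{kl},
\end{equation}
where $\Delta$ is a $3\times3$ matrix with zero diagonal. The lower right
$2\times2$ block of $F_0$ has determinant one. Its Schur complement in
$F_0$ vanishes, because $F_0$ has rank two. Its Schur complement in $F'_j$
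is thus $-2\Delta$, and
\begin{equation}
\det F'_j=16\,(\Sigma_{12}\Sigma_{23}\Sigma_{31}
-\Sigma_{13}\Sigma_{32}\Sigma_{21}).
\end{equation}
For an oriented triangle this equals $\pm16$.
\proofend

\section{Examples}\label{Examples}

We now turn to graphs for which the bounds in Eq.~(\ref{old}) do not meet.

\medskip
{\it Example 1: The ring on $N=2k+1\ge5$ vertices satisfies}
\begin{equation}
5\cdot2^{k-2}\le R(G)\le6\cdot2^{k-2}.
\end{equation}

The upper bound is that of Ref.~\cite{Schatzki}. The lower bound replaces
the value $2^k+1$ obtained there.

{\it Proof:}
Number the vertices $1,\dots,N$ along the ring. Take $A=\{5,7,\dots,N\}$
and $B=\{4,6,\dots,N-1\}$, so that $d=k-1$. For disjoint sets $A',B'$ of
equal size, $\det\Gamma_{A'B'}$ is the parity of the number of perfect
matchings between them. The set $A'\cup B'$ misses a vertex of the ring,
so it induces a union of paths, which has at most one perfect matching.
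Thus $\Gamma_{A'B'}$ is invertible exactly if such a matching exists.

The edges $\{4,5\},\dots,\{N-1,N\}$ match $A$ with $B$. Adding the edge
$\{1,2\}$ shows that $1\to2$, and adding $\{2,3\}$ shows that $2\to3$. The
edges $\{3,4\},\{5,6\},\dots,\{N,1\}$ show that $3\to1$. The arrow $1\to3$
is absent, since vertex $1$ has no neighbor in $B\cup\{3\}$. Hence
$\{1,2,3\}$ is an oriented triangle, and Proposition~\ref{triangle}
applies with $t=1$.
\proofend

{\it Example 2: The ring on five vertices has Schmidt measure $\log_26$.}

This is class No.~8 of Ref.~\cite{HEB}, the smallest graph whose Schmidt
measure was not determined there.

{\it Proof:}
The ring has a vertex cover of size three, so $R\le6$ by
Eq.~(\ref{small}). For the converse, apply a Hadamard gate to qubit $2$.
The state becomes
\begin{equation}\label{pentagon}
\frac12\sum_{e\in\F^3,\ |e|\ \text{even}}\ket e\otimes\ket{\phi_e},
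\end{equation}
where $\ket{\phi_e}$ is the graph state of the edge $\{4,5\}$, acted on by
$(\sigma_z^{(4)})^{e_3}(\sigma_z^{(5)})^{e_1}$. The four vectors
$\ket{\phi_e}$ are orthonormal and entangled.

Suppose that this state equals $\sum_j\ket{w_j}\otimes\ket{n_j}$ with at
most five nonzero terms, where $\ket{w_j}$ is a product vector of qubits
$1,2,3$ and $\ket{n_j}$ is a product vector of qubits $4,5$. We will find
an even string $e$ for which $\ket{\phi_e}$ is a multiple of a single
$\ket{n_j}$, which is a contradiction.

The $\ket{\phi_e}$ are linearly independent, so the span $\mathcal W$ of
the $\ket{w_j}$ contains the span $\mathcal E$ of the four even basis
vectors. The support of a product vector in the computational basis is a
subcube of $\F^3$, and a subcube with more than one point contains strings
of both parities. Hence the only product vectors in $\mathcal E$ are
multiples of basis vectors. If $\mathcal W=\mathcal E$, one of these four
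basis vectors occurs in at most one term, and we are done.

Otherwise there are five linearly independent $\ket{w_j}$, and
$\mathcal W=\mathcal E\oplus\mathbb C\ket o$ for a nonzero vector $\ket o$
supported on odd strings. Write the odd part of $\ket{w_j}$ as
$\lambda_j\ket o$. The $\lambda_j$ are not all zero. The $\ket{w_j}$ with
$\lambda_j=0$ are multiples of distinct even basis vectors. Since
Eq.~(\ref{pentagon}) has no odd part,
\begin{equation}\label{cancel}
\sum_j\lambda_j\ket{n_j}=0 .
\end{equation}

Assume first that $\ket o$ has fewer than four nonzero amplitudes. Let $e$
be the bitwise complement of a string in its support. The only subcube
containing both strings is the full cube, which has four odd strings. So
$e$ lies in the support of no $\ket{w_j}$ with $\lambda_j\ne0$, and at
most one term contributes to $\ket{\phi_e}$.

Assume next that all four odd amplitudes of $\ket o$ are nonzero. Any
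$\ket{w_j}$ with $\lambda_j\neq0$ then has full support, and we may
normalize it as $\bigotimes_{l=1}^3(\ket0+\tau_l\ket1)$. Its odd amplitudes
are
\begin{equation}
(\tau_1,\tau_2,\tau_3,\tau_1\tau_2\tau_3)
=\lambda_j\,(o_{100},o_{010},o_{001},o_{111}).
\end{equation}
This fixes $\lambda_j^2=o_{111}/(o_{100}o_{010}o_{001})$. There are thus
only two candidates, of the form $\ket{w}\pm\lambda\ket o$ with a common
even part $\ket w$. Each occurs at most once, by linear independence. By
Eq.~(\ref{cancel}) both occur, with the same partner $\ket n$, so they add
up to $2\ket w\otimes\ket n$. The other three terms involve only three of
the even basis vectors. For the fourth string $e$, the vector
$\ket{\phi_e}$ is a multiple of $\ket n$.
\proofend

{\it Example 3: For every $t\geq1$ there is a connected graph on $5t+1$
vertices with maximal cut rank at most $2t+1$ and
$E_S\ge t\log_25>2.32\,t$.}

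{\it Proof:}
Take $t$ disjoint rings of length five and join one vertex of each to an
additional central vertex. For any cut, omitting the row or column of the
center leaves a block diagonal matrix with $t$ blocks of rank at most two.
This bounds the cut rank.

Now choose one vertex of $A$, one vertex of $B$, and a triangle in each
ring, as in Example~1. All matrices that define the arrows among these
vertices are block diagonal, with one block per ring. The arrows within a
triangle are therefore as in Example~1. If $u$ and $v$ lie in different
rings, two of the blocks of $\Gamma_{A\cup\{u\},B\cup\{v\}}$ are not
square, so there is no arrow. Proposition~\ref{triangle} applies with
$d=t$.
\proofend

{\it Example 4: The remaining undecided graphs with up to seven vertices.}

Apart from the ring of Example~2, Table~II of Ref.~\cite{HEB} contains
seven classes for which the two bounds differ. All of them have maximal
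cut rank $3$ and Pauli persistency $4$. Equation~(\ref{small}) gives
$E_S\le\log_210$ for the six-vertex class No.~19. It gives
$E_S\le\log_214$ for the seven-vertex classes No.~39--42, 44, and 45. The
persistency bound is thus attained in none of the undecided cases.

\section{Summary, discussion, and open problems}\label{Summary}

We have shown that every stabilizer state on $N$ qubits is a sum of at
most $4\cdot2^{h(1/4)N}$ product vectors. Equivalently, it can be obtained
with nonzero probability, by local operations, from an $N$-party GHZ state
with that many levels. The decomposition is explicit: it is specified by
the triangular matrix $L$ and by the solution of $N+1$ linear equations
for the weight-dependent coefficients in Eq.~(\ref{split}). For almost all
graphs it places the Schmidt measure a linear amount below both the Pauli
persistency and the geometric measure. The triangle rule shows that the
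maximal cut rank can also miss the Schmidt measure by a linear amount.

We have not determined the largest Schmidt measure of a graph state on $N$
vertices. It lies between $\lfloor N/2\rfloor$, the value for cluster
states \cite{HEB}, and $h(1/4)N+2$. The triangle rule cannot raise the
lower end, since $2d+3t\le N$. At the upper end, the condition on $a$ and
$b$ in Eq.~(\ref{split}) is sharp. Indeed, if $2(a+b)\le r$, consider the
function $g\in\mathcal S$ with
\begin{equation}
W(X,Y)=X^{r-a-2b}\,Y^a\,(X^2-Y^2)^b .
\end{equation}
It vanishes on $\Omega_a$ and its Fourier transform vanishes on
$\Omega_b$, so it pairs to zero with the right-hand side of
Eq.~(\ref{split}). Its pairing with $i^{|y|}$ is $W(1,i)\ne0$. A smaller
constant would therefore need other supports or other product vectors.

The exact rank of odd rings with at least seven vertices also remains
open, although it is now known to within a factor of $6/5$. Finally, our
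change of variables relies on the interaction phases being $\pm1$. It
would be interesting to know whether a similar exponential saving is
possible for weighted graph states.

\end{document}
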